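\documentclass[twocolumn]{article}
\usepackage{amsmath}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arsinh}{arsinh}
\begin{document}
\rmfamily

\title{\bf Optimal amplification of parity violation in resonance reactions of cold molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract}

\noindent
A resonant collision of achiral molecules in a Bose-Einstein condensate (BEC) gives left- and right-handed products with an asymmetry $P\approx x=\Delta E_{PV}/\Gamma$. We find how far this asymmetry can be amplified when the weak interaction acts in compound states whose decay channels have definite handedness. With at most $N$ decays, the maximum over all mirror-symmetric many-body processes is exactly $P=[1-(1+x^2)^{-N}]^{1/2}$. We also determine, to within one decay, all possible joint distributions of the number of decays and the final handedness. A simple recycling reaction comes close to the optimum. It turns $M$ pairs of molecules into a sample of a single handedness with $P=\tanh(M\arsinh x)$.

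\vspace{0.6cm}

\noindent
A BEC of ground-state polar molecules has now been produced \cite{bigagli}, and reactions at a sharply defined collision energy are becoming accessible. Flambaum and Ginges \cite{FG} proposed to use such reactions to detect the parity violating energy difference $\Delta E_{PV}$ between mirror-image molecules. Near a chiral compound resonance of width $\Gamma$, the cross-sections for left- and right-handed products differ. To first order in $\Delta E_{PV}$, the largest asymmetry is
\begin{equation}
\label{FG}
\left|\frac{\sigma_L-\sigma_R}{\sigma_L+\sigma_R}\right|_{\max}
=\frac{\Delta E_{PV}}{\Gamma}\equiv x \ .
\end{equation}
Their estimates, $\Delta E_{PV}\sim10^4$~Hz and $\Gamma\sim10^7$~Hz, correspond to $x\sim10^{-3}$.
\vspace{0.2cm}

\noindent
Several collective mechanisms have been suggested to make the effect larger. They include Bose stimulation of one reaction channel \cite{MV,FG06}, condensation of the chiral molecules themselves \cite{BS}, and phase transitions \cite{F25}. Most recently, Mart\'{\i}nez-Gil, Bargue\~no and Miret-Art\'es \cite{MBM} combined resonant formation with nonlinear conversion between the products. Their rate equations give an almost complete enantiomeric excess for very small $\Delta E_{PV}$, whatever the number of molecules. However, a pure sample is evidence of parity violation only if its handedness is reproducible. The relevant asymmetry $P$ is the excess averaged over runs. Its reduction by noise has been studied in particular kinetic models \cite{KN,MBM}, which leave open how well an arbitrary amplifier can do.
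\vspace{0.2cm}

\noindent
Here we solve this problem for amplifiers based on compound resonances. We first describe a reaction cycle that enhances Eq.~(\ref{FG}) in proportion to the number of molecules. We then derive the inequalities (\ref{main}), which allow for arbitrary interactions, entanglement and feedback. Finally, we show that they give the exact maximum of $P$, Eq.~(\ref{opt}), and that up to one extra decay they are the only restrictions.
\vspace{0.2cm}

\noindent
We begin with a single collision, keeping tunnelling between the two structures and all orders in $\varepsilon\equiv\Delta E_{PV}>0$. We set $\hbar=1$ and label left and right by $s=+1$ and $s=-1$. The weak interaction shifts the compound state $s$ by $-s\varepsilon/2$, and this state decays at the rate $\Gamma$ to a stable product of the same handedness. The states of definite parity, $|\pm\rangle=(|L\rangle\pm|R\rangle)/\sqrt2$, have energies $E_\pm$. An $s$-wave pair of achiral molecules with energy $E$ couples to only one of them, say $|+\rangle$, with amplitude $v$ and capture width $\Gamma_c$ (not included in $\Gamma$). The stationary amplitudes obey
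\begin{align*}
[E-E_++i(\Gamma+\Gamma_c)/2]\,c_++(\varepsilon/2)\,c_-&=v \ ,\\
(\varepsilon/2)\,c_++(-d+i\Gamma/2)\,c_-&=0 \ ,
\end{align*}
where $d=E_--E$. The amplitude for handedness $s$ is therefore
\begin{equation}
\label{amp}
\frac{c_++sc_-}{\sqrt2}
=-\frac{v}{\sqrt2\,F}\left(d+\frac{s\varepsilon}{2}-\frac{i\Gamma}{2}\right).
\end{equation}
The determinant $F$ of the system depends neither on $s$ nor on the sign of $\varepsilon$. The product is thus left-handed with probability $(1+p)/2$, where
\begin{equation}
\label{p}
p=\frac{\varepsilon d}{d^2+d_0^2}\ ,\quad
d_0=\frac{\lambda\Gamma}{2}\ ,\quad
\lambda=\sqrt{1+x^2}\ .
\end{equation}
The maximum, $p=x/\lambda$, occurs at $d=d_0$ for any tunnelling splitting and any $\Gamma_c$. For $x\ll1$ it reduces to Eq.~(\ref{FG}).
\vspace{0.2cm}

\noindent
Now take $M$ pairs of reactants and add a second reaction, which breaks up one left- and one right-handed product together:
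\begin{equation}
\label{cycle}
\text{pair}\to L\ \text{or}\ R\ ,\qquad L+R\to 2\ \text{pairs}\ .
\end{equation}
The second step needs a source of energy, but nothing chiral. We suppose that the recovered molecules are cooled and react again, independently, through the same resonance. This is a recycling version of Frank's cross inhibition \cite{frank}. Sugimori, Hyuga and Saito \cite{SHS} found that, without any bias, fluctuations drive it to a pure sample of random handedness.
\vspace{0.2cm}

\noindent
The effect of the weak interaction on this cycle can be found exactly. Let $D=N_L-N_R$ be the difference between the numbers of products. The second reaction conserves $D$, and the first changes it by $\pm1$ with probabilities $(1\pm p)/2$. The reactions cease only when no reactants remain and one handedness is absent, that is, when $|D|=M$. Whatever the rate constants, $D$ performs a random walk between two absorbing points. Each path to $+M$ is more probable than its mirror image by the factor $[(1+p)/(1-p)]^M$. Hence $P=\tanh(M\artanh p)$, and at $d=d_0$
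\begin{equation}
\label{tanh}
P=\tanh\left(M\arsinh\frac{\Delta E_{PV}}{\Gamma}\right).
\end{equation}
For $Mx\ll1$ this is $M$ times the asymmetry (\ref{FG}). Precise tuning is not needed \cite{tuning}. Let $K$ be the number of compound states that decay during a run. Since each decay adds $p$ to $D$ on average, Wald's identity \cite{wald} gives $p\bar K=MP$, or
\begin{equation}
\label{cost}
\bar K=\frac{P\artanh P}{p\artanh p}\ .
\end{equation}
\vspace{0.1cm}

\noindent
Could a coherent many-body process reach the same $P$ with far fewer decays? To answer this, we include the reactants, compound states, products and apparatus in one system, with the master equation
\begin{equation}
\label{master}
\dot\rho=-i[H+\zeta W,\rho]
+\sum_j{\cal D}[A_j]\rho+\sum_i{\cal D}[B_i]\rho\ .
\end{equation}
Here ${\cal D}[A]\rho=A\rho A^\dagger-\{A^\dagger A,\rho\}/2$. The weak interaction is $W=\varepsilon(n_R-n_L)/2$, where $n_L$ and $n_R$ count the compound states. Its actual sign is $\zeta=+1$, and $\zeta=-1$ describes the mirror world. The operator $A_j$ describes one decay into channel $j$. Our main physical assumption is that each channel belongs to one handedness:
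\begin{equation}
\label{channels}
\sum_{j\in L}A_j^\dagger A_j=\Gamma n_L\ ,\quad
\sum_{j\in R}A_j^\dagger A_j=\Gamma n_R\ .
\end{equation}
A decay then leaves a left- or a right-handed molecule and no usable coherence between them, as in a description by $\sigma_L$ and $\sigma_R$. We need only the consequence
\begin{equation}
\label{span}
2W=\sum_{jl}X_{jl}A_j^\dagger A_l\ ,\quad X=X^\dagger,\quad \|X\|\le x\ ,
\end{equation}
which holds with a diagonal matrix $X$ with entries $\mp x$. In this form the assumption also covers many resonances, which may overlap \cite{overlap}.
\vspace{0.2cm}

\noindent
The initial state, the Hamiltonian $H(t)$ and the other dissipative processes $B_i(t)$ do not depend on $\zeta$. They are otherwise arbitrary, and may describe capture, tunnelling, interactions, stimulated decay, recycling, measurement and feedback. A run ends with a measurement of a mirror-odd quantity $S=\pm1$, and $P=\langle S\rangle$. If $S$ is the handedness of a product picked at random, $P$ is the mean enantiomeric excess. We require everything except $W$ to be mirror symmetric. The probability of $K=k$ decays and outcome $S$ then has the form
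\begin{equation}
\label{joint}
q_k\,(1+\zeta SP_k)/2\ ,
\end{equation}
and $P=\sum_kq_kP_k$. We write $Q_k=\sum_{m>k}q_m$ for the probability of more than $k$ decays, with $Q_{-1}=1$.
\vspace{0.2cm}

\noindent
We now compare the evolution for the two signs of $\zeta$. The initial state $\psi_0$ can be made pure by adding an idle system. Omit the $B_i$ for the moment. The amplitude for decays at times $t_1<\dots<t_k<t$ into channels $j_1,\dots,j_k$ is
\[
U_\zeta(t,t_k)A_{j_k}\cdots A_{j_1}U_\zeta(t_1,0)\,\psi_0\ ,
\]
where $U_\zeta$ is generated by $H+\zeta W-iG/2$ and $G=\sum_jA_j^\dagger A_j$. Collect these amplitudes into a vector $\Psi_k^\zeta(t)$, with a scalar product that includes the sums over channels and the integrals over decay times. Its squared norm is the probability of exactly $k$ decays up to time $t$. Introduce the matrix
\[
C=(1+iX)/\lambda\ ,\qquad \|C\|\le1\ ,
\]
and let $C_k=C^{\otimes k}$ act on the $k$ channel labels. It commutes with all operators of the system. Define
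\begin{align*}
f_k&=\langle\Psi_k^-|C_k|\Psi_k^+\rangle\ ,\\
J_k&=\sum_{jl}C_{jl}\langle A_j\Psi_k^-|C_k|A_l\Psi_k^+\rangle\ .
\end{align*}
In the derivative of $f_k$, the upper limit $t_k=t$ contributes $J_{k-1}$. In the remaining terms $H$ cancels, leaving $-\langle\Psi_k^-|C_k(G+2iW)|\Psi_k^+\rangle$. By Eq.~(\ref{span}), $G+2iW=\lambda\sum_{jl}C_{jl}A_j^\dagger A_l$. Therefore
\begin{equation}
\label{flow}
\dot f_k=J_{k-1}-\lambda J_k\ ,
\end{equation}
with $J_{-1}=0$ and $f_k(0)=\delta_{k0}$. To restore the $B_i$, we include their times and labels in $\Psi_k^\zeta$, without counting them in $k$ or acting on them with $C$. Their gain and loss terms in $\dot f_k$ cancel, so Eq.~(\ref{flow}) is unchanged. We multiply it by $\lambda^k$, sum over $k\le n$, and integrate to the final time $t_f$. This gives the exact sum rule
\begin{equation}
\label{sumrule}
\sum_{k=0}^n\lambda^kf_k(t_f)+\lambda^{n+1}\int_0^{t_f}J_n\,dt=1\ .
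\end{equation}
\vspace{0.1cm}

\noindent
Both terms are bounded by observable quantities. The probability density for the $(n+1)$th decay is $r_n^\zeta=\sum_j\|A_j\Psi_n^\zeta\|^2$, and its integral is $Q_n$ for either $\zeta$. Since $\|C\|\le1$, we have $|J_n|\le(r_n^++r_n^-)/2$, so
\begin{equation}
\label{Jbound}
\int_0^{t_f}|J_n|\,dt\le Q_n\ .
\end{equation}
Next, let $\Pi_S\ge0$, with $\Pi_++\Pi_-=1$, describe the final measurement. The Cauchy-Schwarz inequality and Eq.~(\ref{joint}) give
\begin{align}
|f_k(t_f)|&\le\sum_S\|\Pi_S^{1/2}\Psi_k^-\|\,\|\Pi_S^{1/2}\Psi_k^+\|\nonumber\\
&=q_k\sqrt{1-P_k^2}\ .\label{fbound}
\end{align}
Every amplifier of this class therefore obeys \cite{duration}
\begin{equation}
\label{main}
\sum_{k=0}^n\lambda^kq_k\sqrt{1-P_k^2}+\lambda^{n+1}Q_n\ge1
\end{equation}
for all $n=0,1,2,\dots$
\vspace{0.2cm}

\noindent
Suppose that at most $N$ decays can occur, as in a condensate of $N$ pairs without recycling. Then $Q_N=0$. By concavity, $\sum_kq_k(1-P_k^2)^{1/2}\le(1-P^2)^{1/2}$, so Eq.~(\ref{main}) with $n=N$ gives $\lambda^N(1-P^2)^{1/2}\ge1$. Thus
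\begin{equation}
\label{opt}
|P|\le P_{\max}=\sqrt{1-\left(1+\frac{\Delta E_{PV}^2}{\Gamma^2}\right)^{-N}}\ .
\end{equation}
For $N=1$ this equals $x/\lambda$, so the collision proposed in Ref.~\cite{FG} is the best possible use of one decay. In general $P_{\max}\le x\sqrt N$, however strong the Bose stimulation or the nonlinearity. If only the mean $\bar K=\sum_kQ_k$ is limited, we sum Eq.~(\ref{flow}) over all $k$ without weights. Equations (\ref{Jbound}) and (\ref{fbound}) then give
\begin{equation}
\label{mean}
1-\sqrt{1-P^2}\le(\lambda-1)\bar K\ .
\end{equation}
\vspace{0.1cm}

\noindent
The closest earlier results come from optics. Massar, Mitchison and Pironio \cite{MMP} bounded the mean number of photons absorbed in distinguishing two transparencies. Equation~(\ref{mean}) is essentially their bound, and our matrix $C$ extends their choice of phase for the absorption amplitude. Overlaps of emission records were used for hypothesis testing in Ref.~\cite{molmer}. A condition of the type (\ref{span}) is known to impose square-root scaling in quantum metrology \cite{metrology}. The additional step here is to follow each number of decays separately. To our knowledge, Eqs.~(\ref{main}) and (\ref{opt}) and their converses below are new. They are stronger than the bound on the mean. For example, for $x\ll1$ Eq.~(\ref{mean}) allows $P=1$ at $N\approx2/x^2$, whereas $P_{\max}\approx0.93$ there and $P_{\max}<1$ for every finite $N$.
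\vspace{0.2cm}

\noindent
We now show that $P_{\max}$ is attained, given a sharp collision energy and ideal control of the products. Let each pair carry a spin $1/2$, for example a nuclear spin, which the decay neither disturbs nor reveals. Let it shift the compound level so that $d=+d_0$ for spin up and $d=-d_0$ for spin down. We choose the initial spin amplitudes proportional to the two values of $F$, so that $F$ drops out of Eq.~(\ref{amp}). This does not require knowledge of $\zeta$. Elastically scattered pairs cost no decay and are prepared again. A product of handedness $s$ then has spin amplitudes proportional to
\[
\pm d_0+\frac{\zeta s\varepsilon}{2}-\frac{i\Gamma}{2}
=d_0\left(\pm1+e^{-i\theta}\right),
\]
where $\theta=\pi/2-\zeta s\varphi$ and $\tan\varphi=x$. These are equal to $2d_0e^{-i\theta/2}$ times $\cos(\theta/2)$ and $-i\sin(\theta/2)$. Both values of $s$ are now equally likely. After the fixed phase $-i$ is removed, the spin is in the pure state $\chi_{\zeta s}$, where
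\begin{equation}
\label{chi}
\chi_\pm=\begin{pmatrix}\cos(\pi/4\mp\varphi/2)\\ \sin(\pi/4\mp\varphi/2)\end{pmatrix}.
\end{equation}
The overlap of these states is $\langle\chi_+|\chi_-\rangle=\cos\varphi=1/\lambda$.
\vspace{0.2cm}

\noindent
Make $N$ such products. Compare the handedness of each with the handedness $s_1$ of the first, and flip its spin if they differ. A flip exchanges $\chi_+$ and $\chi_-$, so all spins end in the state $\chi_\xi$ with $\xi=\zeta s_1$. The two possible states of the $N$ spins have overlap $\lambda^{-N}$. Two pure states with overlap $g$ can each be identified with probability $(1+\sqrt{1-g^2})/2$ by one measurement \cite{helstrom}. If this measurement indicates $\xi=+1$, we invert all products that differ from the first. Otherwise we invert the first and all those that agree with it. (Inversion is half a period of tunnelling in an auxiliary level.) Every step is mirror symmetric. The final sample has a single handedness, equal to $\zeta$ whenever $\xi$ was identified correctly. Hence $P=(1-\lambda^{-2N})^{1/2}$, and Eq.~(\ref{opt}) is the exact maximum for all $N$ and $x$.
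\vspace{0.2cm}

\noindent
The same collisions can imitate any other amplifier. Let $q_k$ and $P_k$ be any distribution satisfying Eq.~(\ref{main}) for all $n$. Put $a_k=q_k(1-P_k^2)^{1/2}$ and
\[
g_{-1}=1\ ,\qquad g_k=\max(0,\ g_{k-1}/\lambda-a_k)\ .
\]
If $g_k>0$, all earlier terms are positive too, and
\[
\lambda^{k+1}g_k=1-\sum_{m=0}^k\lambda^{m+1}a_m\le\lambda^{k+1}Q_k
\]
by Eq.~(\ref{main}). Thus $0\le g_k\le Q_k$ for all $k$. We proceed by induction in stages $k=0,1,\dots$. Stage $k$ is reached with probability $Q_{k-1}$, with a memory in a pure state $\mu_\xi$ such that $\langle\mu_+|\mu_-\rangle=g_{k-1}/Q_{k-1}$. (At stage $0$ the memory is blank.) We make one more product and apply the transformation
\begin{align}
\mu_\xi\otimes\chi_\xi\ \to\ &\sqrt{q_k/Q_{k-1}}\ u_\xi\otimes|{\rm stop}\rangle\nonumber\\
&+\sqrt{Q_k/Q_{k-1}}\ \mu'_\xi\otimes|{\rm go}\rangle\ ,\label{split}
\end{align}
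omitting any branch of zero probability. The unit vectors on the right are chosen to have
\[
\langle u_+|u_-\rangle=\frac{g_{k-1}/\lambda-g_k}{q_k}\ ,\quad
\langle\mu'_+|\mu'_-\rangle=\frac{g_k}{Q_k}\ .
\]
Both numbers lie between $0$ and $1$. The transformation preserves the two norms and the scalar product, so a unitary operation independent of $\xi$ performs it. We then measure the flag. On ``go'' we pass to the next stage. On ``stop'' we measure $u_\xi$ and invert products as before. Since $\langle u_+|u_-\rangle\le(1-P_k^2)^{1/2}$, the asymmetry is at least $|P_k|$. Inverting the whole sample with a suitable probability makes it exactly $P_k$.
\vspace{0.2cm}

\noindent
This procedure uses $k+1$ decays with probability $q_k$, and then has asymmetry $P_k$. The inequalities (\ref{main}) are therefore necessary and, with one extra decay, sufficient. In this sense no collective dynamics of the compound states can save more than one decay over separate two-body collisions followed by operations on the products.
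\vspace{0.2cm}

\noindent
A version without memory nearly attains Eq.~(\ref{mean}). For $P\ge x/\lambda$, apply a transformation of the form (\ref{split}) to each spin alone, with $\mu'_+=\mu'_-$ and $\langle u_+|u_-\rangle=\sqrt{1-P^2}$. The stopping probability $q$ follows from $1/\lambda=q\sqrt{1-P^2}+1-q$, so
\begin{equation}
\label{seq}
\bar K=\frac1q=\lambda\,\frac{1-\sqrt{1-P^2}}{\lambda-1}\ .
\end{equation}
This exceeds the lower bound only by the factor $\lambda\approx1+x^2/2$. In particular, the favoured handedness can be obtained with certainty after about $2/x^2$ decays on average. This is a molecular counterpart of the error-free sequential discrimination of pure states \cite{sequential}.
\vspace{0.2cm}

\noindent
Let us compare these methods for $x=10^{-3}$ and $P=0.9$. Following the majority among $N$ products of the original reaction gives $P\approx{\rm erf}(x\sqrt{N/2})$, which requires $N=2.71\times10^6$. The optimum (\ref{opt}) requires $N=1.66\times10^6$. If the length of a run may vary, the minimum is $\bar K=1.13\times10^6$. The cycle (\ref{cycle}) needs only $M\approx1500$ pairs and, by Eq.~(\ref{cost}), $\bar K\approx1.3\times10^6$ decays. For $x\ll1$ the ratio of its cost to the lower bound is
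\[
\frac{P\artanh P}{2(1-\sqrt{1-P^2})}=1+\frac{P^2}{12}+\dots\ ,
\]
which is $1.17$ at $P=0.9$. The cycle thus raises the asymmetry $900$ times, at nearly the least possible cost and without coherent control.
\vspace{0.2cm}

\noindent
The weak interaction may also bias incoherent conversions between the products, as assumed in Ref.~\cite{MBM}. To include this, replace $B_i$ by $e^{\zeta y_i/2}B_i$ for these conversions, with $|y_i|\le y$. Their gain and loss terms now add
\[
-\sum_i(\cosh y_i-1)\langle B_i\Psi_k^-|C_k|B_i\Psi_k^+\rangle
\]
to Eq.~(\ref{flow}). Each matrix element is unchanged if its two vectors are multiplied by $e^{\mp y_i/2}$. It is therefore bounded by the mean of the conversion rates for the two signs of $\zeta$. Summing over $k$ and integrating, we obtain
\begin{equation}
\label{thermal}
1-\sqrt{1-P^2}\le(\lambda-1)\bar K+(\cosh y-1)\bar K'\ ,
\end{equation}
where $\bar K'$ is the mean number of conversions.
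\vspace{0.2cm}

\noindent
In Ref.~\cite{MBM} the conversion rates per molecule are $\nu\exp[\pm(\varepsilon+\Lambda z/2)/k_BT]$, where $z$ is the population imbalance, $|z|\le1$, and $\Lambda$ is the mean-field coupling. We treat these as jump rates for a finite sample and take values from the range studied there: $\varepsilon=10^{-4}$~Hz, $\Gamma=3.5$~kHz, $\Lambda=150$~Hz, $\nu=10~{\rm s}^{-1}$, $T=1$~nK ($k_BT=20.8$~Hz), and $10^6$ molecules followed for $3$~s. Then $y=4.8\times10^{-6}$ and $\bar K'<3\times10^7\times37$, while the first term in Eq.~(\ref{thermal}) is negligible. Taking $S$ to be the sign of the final excess, we find $|P|<0.17$. Even if every run ends in a pure sample, more than $41\%$ of the samples have the disfavoured handedness. For the largest values of $\varepsilon$ in Ref.~\cite{MBM}, Eq.~(\ref{thermal}) imposes no restriction.
\vspace{0.2cm}

\noindent
We should note the limits of these results. The bounds do not apply to experiments that use a coherent superposition of long-lived left- and right-handed products \cite{coherent}, and the assumption (\ref{channels}) cannot simply be dropped \cite{counter}. The schemes that attain the bounds are idealized, and we have not identified a molecule for them or for the cycle (\ref{cycle}). In the example above each pair passes through the cycle about $900$ times, so losses and racemization must be very small \cite{feed}. Finally, the cycle amplifies any chiral bias, including that from stray fields with ${\bf E}\cdot{\bf B}\ne0$ \cite{FG06}, which would have to be separated by reversing the fields.

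\begin{thebibliography}{99}
\bibitem{tuning}
Suppose that $p$ varies from one reaction to the next, but always $p\ge p_0>0$. With $w=(1-p_0)/(1+p_0)$, the mean of $w^D$ cannot increase in any step. At the end, $(1+P)w^M+(1-P)w^{-M}\le2$, which gives $P\ge\tanh(M\artanh p_0)$. For $d_0/2\le d\le2d_0$ one may take $p_0=0.8\,x/\lambda$.
\bibitem{overlap}
For resonances $a$ with separate channels, take $x=\max_a|\varepsilon_a|/\Gamma_a$. For resonances of one handedness with common channels, let $A_j=V\sum_a\gamma_{ja}b_a$. Here $b_a$ destroys a compound state, and the isometry $V$ stores the product, retaining only its handedness. If $W=\sum_{ab}\hat w_{ab}b_a^\dagger b_b$ and the width matrix $\hat\Gamma=\gamma^\dagger\gamma$ is invertible, Eq.~(\ref{span}) holds with $X=2\gamma\hat\Gamma^{-1}\hat w\hat\Gamma^{-1}\gamma^\dagger$ and $x=2\|\hat\Gamma^{-1/2}\hat w\hat\Gamma^{-1/2}\|$. The other handedness contributes the block $-X$.
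\bibitem{duration}
An instantaneous operation independent of $\zeta$ is an isometry on an enlarged system and does not change $f_k$. Runs that stop at a random time are included by taking $t_f\to\infty$ at fixed $n$.
\bibitem{counter}
If the decay preserved the superposition of $L$ and $R$, a collision at $d=0$ would leave the product in a state proportional to $|+\rangle+ix|-\rangle$. A parity-conserving phase shift of $|-\rangle$ would then give $P=2x/(1+x^2)$, which exceeds $x/\lambda$ for $x<\sqrt3$.
\bibitem{feed}
Recovery of the reactants is unnecessary if they are supplied by a large condensate and the supply is stopped when $|D|=M$. Equations (\ref{tanh}) and (\ref{cost}) still hold, since they depend only on the walk of $D$.
\end{thebibliography}

\end{document}
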